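\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand\S{\mathcal S}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\K{\mathbb K}
\newcommand\R{\mathcal R}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\quo}{quo}

\begin{document}
\title{Permutations avoiding $4231$ and $4321$ are not P-recursive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the generating function for permutations avoiding $4231$ and $4321$ is not D-finite, as predicted by Albert, Homberger, Pantone, Shar and Vatter. It has the form $F_1+F_2\sqrt{1-6x+x^2}$, where $F_1$ and $F_2$ are meromorphic off the ray $[1/4,\infty)$, and this ray is a natural boundary for at least one of them.

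The underlying functional equation has two catalytic variables, and we do not solve it. Instead we combine analytic continuation, the P\'olya--Carlson dichotomy, and a continued fraction that appears modulo $2$. The same ideas show that the involutions in this class are not P-recursive, answering a question of Barnabei, Castronuovo and Silimbani. Together with work of Zinn-Justin and a short computation for one further class, our result determines which classes defined by two patterns of length $4$ have a D-finite generating function.
\end{abstract}

\section{Introduction}

Permutations that avoid patterns ending in their largest entry can be encoded by rook placements on Ferrers boards that avoid shorter patterns. Bloom and Elizalde~\cite{BE} used this fact to count $1342$-avoiding permutations. They also sorted the pairs of patterns of length $3$ into seven shape-Wilf-equivalence classes and solved the first four. The other three, numbered V, VI and VII, consist of the pairs $\{213,321\}$, $\{123,132\}$ and $\{132,321\}$. Appending a $4$ to each pattern and reversing gives the permutation classes
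\begin{equation}\label{eq:three}
\Av(4123,4312),\qquad \Av(4231,4321),\qquad \Av(4123,4231).
\end{equation}
These are precisely the classes defined by two patterns of length $4$ for which no algebraic generating function has been found.

Our main result concerns the second of them. We show that its counting sequence satisfies no linear recurrence with polynomial coefficients, because its generating function has a natural boundary.

\subsection{Previous work}

Noonan and Zeilberger~\cite{NZ} conjectured that every class defined by finitely many patterns has a D-finite generating function. Garrabrant and Pak~\cite{GP} disproved this using a very large set of patterns, which left open what happens for small sets.

The standard test cases are the $2\times4$ classes, those defined by two patterns of length $4$. They form $38$ Wilf classes. Two decades of work, completed by Miner and Pantone~\cite{MP}, produced algebraic generating functions for $35$ of them. For the three classes in~\eqref{eq:three}, and for $\Av(4123,4231,4312)$, Albert, Homberger, Pantone, Shar and Vatter~\cite{AHPSV} gave polynomial-time counting algorithms. Based on the resulting data, they conjectured that the generating functions are not D-finite, and even that they satisfy no algebraic differential equation.

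The closest result to ours is due to Zinn-Justin~\cite{ZJ}. He related $\Av(4123,4312)$ and $\Av(4123,4231,4312)$ to $q$-difference equations, solved these equations, and deduced that neither generating function is D-finite. The class $\Av(4231,4321)$ leads to an equation in two catalytic variables, for which no explicit solution is known. For the involutions in this class, Barnabei, Castronuovo and Silimbani~\cite{BCS} found a continued fraction, and they conjectured that it is not D-finite.

In place of an explicit solution we use the theorem of P\'olya and Carlson~\cite{Car,Pol} on power series with integer coefficients. The version that we need, for quotients of such series, follows from classical arguments of Cantor~\cite{Can} and Bertrandias (see~\cite[Chapter 5]{Ami}). We also use parity. It plays a role in~\cite{GP} as well, through a different mechanism.

\subsection{Structure of the paper}

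In Section~\ref{sec:defs} we describe the encoding used throughout. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and its proof. In Section~\ref{sec:inv} we settle the conjecture on involutions. In Section~\ref{sec:last} we treat $\Av(4123,4231)$ by a short explicit computation in the spirit of~\cite{ZJ}, so that we can state the classification of D-finite $2\times4$ classes. We do not prove the stronger conjecture of~\cite{AHPSV} about algebraic differential equations.

\section{Permutations and histories}\label{sec:defs}

\subsection{Basic notions}

For a set $B$ of patterns, let $\S_n(B)$ be the set of permutations of length $n$ that avoid every pattern in $B$, and let $\Av(B)=\bigcup_n\S_n(B)$. We write $\oplus$ and $\ominus$ for direct and skew sums, $I_k=12\dots k$, and $B\oplus1=\{\tau\oplus1:\tau\in B\}$.

A power series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. Equivalently, its sequence of coefficients is \emph{P-recursive}. A convergent D-finite series can be continued analytically along every path that avoids a certain finite set.

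We often use the variable $p$ defined by
$$x=\frac{p}{(1+p)^2}.$$
This substitution identifies $\Z[[x]]$ with $\Z[[p]]$, and it maps the disc $|p|<1$ conformally onto $\Omega=\C\setminus[1/4,\infty)$. The series $1+p$ is the Catalan generating function in $x$.

\subsection{Histories}

\begin{definition}
A \emph{history} is a finite sequence of operations on a permutation, called the \emph{state}, which is initially empty. An \emph{append} adds a new last entry of any relative value, a \emph{delete} removes the largest entry, and a \emph{mark} does nothing. An append may not be followed immediately by a delete. Each append and each mark has weight $x$, and each delete has weight $1$. A history is \emph{complete} if its final state is empty, and it \emph{avoids} $B$ if all its states do.
\end{definition}

Up to symmetry, the following encoding is the one in~\cite[Section 1]{AHPSV}. It is a variant of the encoding by board minimal rook placements in~\cite{BE}.

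\begin{lemma}\label{lem:hist}
Complete histories of weight $x^n$ that avoid $B$ are in bijection with $\S_n(B\oplus1)$.
\end{lemma}

\begin{proof}
A complete history splits uniquely into rounds, each consisting of some appends, one mark, and some deletes. Let $m_1>\dots>m_k$ be the right-to-left maxima of a permutation $\pi$. In round $i$, append the entries located between $m_{i-1}$ and $m_i$ (before $m_1$ if $i=1$), mark $m_i$, and delete the entries larger than $m_{i+1}$ (all entries if $i=k$). This is a bijection: the order of the appends and marks gives the positions in $\pi$, and the order of the marks and deletes gives the values, from largest to smallest.

The state at the $i$th mark is formed by the entries below and to the left of $m_i$, and every state is contained in one of these. If $\pi$ contains $\tau\oplus1$, then it has an occurrence ending at some $m_i$. The claim follows.
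\end{proof}

Adding a mark and then deleting all entries sends histories of weight $x^n$ injectively to complete histories of weight $x^{n+1}$. In our applications $B\oplus1$ contains $1234$ or the Wilf-equivalent pattern $3214$~\cite{BWX}, so there are at most $9^{n+1}$ such histories. Thus, for small $|x|$, all the generating functions for histories below converge when their catalytic variables have modulus at most $3$.

\subsection{Numerical data}

Table~\ref{tab:data} lists the first terms of the two sequences that we study. By reversal, they count $\Av(4231,4321)$ and $\Av(4123,4231)$.

\begin{table}[ht]
$$\begin{array}{|c|cccccccc|}\hline
n&1&2&3&4&5&6&7&8\\ \hline
|\S_n(1234,1324)|&1&2&6&22&90&396&1837&8864\\ \hline
|\S_n(1324,3214)|&1&2&6&22&89&380&1677&7566\\ \hline
\end{array}$$
\caption{Initial terms for the permutation classes that come from classes VI and VII.}\label{tab:data}
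\end{table}

\section{The patterns $1234$ and $1324$}\label{sec:main}

\subsection{The main result}

Throughout this section, let
$$F=\sum_{n\ge0}|\S_n(1234,1324)|\,x^n=1+p+p^3+O(p^4).$$

\begin{theorem}\label{thm:main}
There are meromorphic functions $F_1,F_2$ on $\Omega$ such that
$$F=F_1+F_2\sqrt{1-6x+x^2}$$
near $x=0$. At least one of $F_1,F_2$ cannot be continued meromorphically across any point of $(1/4,\infty)$, from either side. In particular, $F$ is not D-finite.
\end{theorem}

We first derive a symmetric functional equation. Modulo $2$, this equation collapses to a continued fraction, which shows that $F_1$ and $F_2$ cannot both be rational in $p$ (Proposition~\ref{prop:mod2}). Over $\C$, it shows that they are meromorphic for $|p|<1$ and are quotients of integer series (Proposition~\ref{prop:cont}). A function with these last two properties is rational or has a natural boundary (Lemma~\ref{lem:PC}).

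\subsection{A symmetric functional equation}

By Lemma~\ref{lem:hist}, $F$ counts complete histories that avoid $\{123,132\}$. A state avoids these patterns if and only if no entry has two larger entries to its right. Equivalently, it is a skew sum of blocks of the form $(k-1)\dots21k$.

If the state is not decreasing, its \emph{pivot} is the last entry of its last block of size at least $2$. Its \emph{type} is $(i,j,f)$, where $i\ge1$ entries are at least as large as the pivot, $j\ge1$ other entries lie in the block of the pivot, and $f$ entries lie to the right of the pivot. A decreasing state of length $f$ has type $(0,0,f)$. The operations act as follows.
\begin{itemize}
\item Appending a new smallest entry is always allowed, and it increases $f$ by one.
\item Appending an entry above exactly $k\ge1$ entries is allowed if and only if $k\le f$. The new entry becomes the pivot, and the type becomes $(i+j+f-k+1,k,0)$.
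\item A delete gives type $(i-1,j,f)$ if $i\ge2$, and type $(0,0,j+f)$ if $i=1$. It decreases $f$ by one if $i=0$.
\end{itemize}

Let $g(t)$ count histories ending in a decreasing state, with extra weight $t^f$, so that $g(0)=F$. Let $W(u,t)$ count the other histories, with extra weight $u^{i+j}t^f$. Let $H(u,t)$ count histories whose last operation creates a pivot, with extra weight $u^{i-1}t^{j-1}$. All three series lie in $\Z[u,t][[x]]$. Define
$$\chi(t)=\frac1{1-xt},\qquad \phi=\phi(t)=\chi(\chi(t))=1+\frac{x}{1-x-xt}.$$

\begin{lemma}\label{lem:system}
We have
\begin{align}
(u-t)H(u,t)&=x\bigl(g(u)+W(u,u)-g(t)-W(u,t)\bigr),\label{eq:S1}\\
x(u-\phi)W(u,t)&=u^2(\phi-1)\bigl((u-1)H(u,u)-(\phi-1)H(\phi,u)\bigr),\label{eq:S2}\\
(1-xt-1/t)\,g(t)&=1-F/t+t(\phi-1)H(\phi,t).\label{eq:S3}
\end{align}
\end{lemma}

\begin{proof}
Creating a pivot in a state of type $(i,j,f)$ contributes $xu^{i+j}(u^f-t^f)/(u-t)$ to $H$. This gives~\eqref{eq:S1}.

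Suppose now that a pivot has just been created, giving type $(i,j,0)$. As long as it remains the pivot, the operations are appends of a smallest entry (weight $xt$), marks (weight $x$), and deletes. The operations before the first delete must end in a mark, so they have total weight $\phi-1$. Those between two consecutive deletes are absent or end in a mark, so they have total weight $\phi$. An unrestricted final run of appends and marks has total weight $(\phi-1)/x$. The pivot survives if the number $\ell$ of deletes is less than $i$, so the contribution to $W$ is
$$u^j\Bigl(u^i+(\phi-1)\sum_{\ell=1}^{i-1}\phi^{\ell-1}u^{i-\ell}\Bigr)\frac{\phi-1}{x}.$$
Summing gives~\eqref{eq:S2}. Similarly, the histories whose last operation deletes the pivot contribute $e(t)=t(\phi-1)H(\phi,t)$ to $g$.

Any other nonempty history counted by $g$ ends with a mark, an append or a delete applied to a decreasing state. A delete cannot follow an append, so
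\begin{equation}\label{eq:g}
g(t)=1+xg(t)+xtg(t)+\frac{(1-xt)g(t)-F}{t}+e(t).
\end{equation}
This is~\eqref{eq:S3}.
\end{proof}

Let $\kappa=p/(1-p)^2$ and $\nu(a)=p\kappa(1+a)^2(1+pa)^2$. We will transform the above system into an equation of the form
\begin{multline}\label{eq:gen}
(a-pb)(b-pa)M(a,b)+\kappa(1+pa)^2(1+pb)^2M(pb,pa)\\
-(a-pb)\Gamma_1(b)-(b-pa)\Gamma_2(a)=r_0+r_1ab,
\end{multline}
where $r_0,r_1$ do not depend on $a,b$. Setting $b=pa$ in~\eqref{eq:gen} and then replacing $a$ with $a/p$ gives
\begin{equation}\label{eq:line}
\nu(a)M(pa,a)-(1-p^2)a\Gamma_1(a)=pr_0+r_1a^2.
\end{equation}

\begin{lemma}\label{lem:unique}
Let $|p|>0$ be small enough. If a solution of~\eqref{eq:gen} is holomorphic in a neighborhood of $|a|,|b|\le1$ and has $r_1=0$, then it is zero.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ denote the sum of the moduli of the Taylor coefficients. We have $r_0=\kappa M(0,0)$, so~\eqref{eq:line} gives $\|\Gamma_1\|=O(|p|^2)\|M\|$. Setting $a=pb$ gives the same bound for $\Gamma_2$. Now~\eqref{eq:gen} yields
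$$(1-|p|)^2\|M\|\le\|(a-pb)(b-pa)M\|=O(|p|)\|M\|.$$
Hence $M=0$, and then $r_0$, $\Gamma_1$ and $\Gamma_2$ vanish too.
\end{proof}

\begin{prop}\label{prop:E}
There are series $M\in\Z[a,b][[p]]$ and $\Gamma\in\Z[a][[p]]$ with $M(a,b)=M(b,a)$ such that
\begin{multline}\label{eq:E}
(a-pb)(b-pa)M(a,b)+\kappa(1+pa)^2(1+pb)^2M(pa,pb)\\
-(a-pb)\Gamma(b)-(b-pa)\Gamma(a)=r_0+r_1ab,
\end{multline}
where
\begin{equation}\label{eq:r}
r_0=\frac{(1+p)(F-1-p)}{p},\qquad r_1=p(1+p)(pF-1-p).
\end{equation}
For small $|p|$, these series are holomorphic in a neighborhood of $|a|,|b|\le1$.
\end{prop}

\begin{proof}
Put $u=\chi(w)$, and let
$$A=1-w+xwt,\qquad A'=1-t+xwt,\qquad L(w,t)=uH(u,t)/x.$$
One checks that $u-t=uA'$, that $\phi-1=x\chi(t)\phi$, and that $u-\phi=-u(\phi-1)A$. Thus~\eqref{eq:S1} and~\eqref{eq:S2} become
$$A'L(w,t)=z_1-g(t)-W(u,t),\qquad A\,W(u,t)=x\chi(w)\chi(t)L(\chi(t),\chi(w))-z_2,$$
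where $z_1,z_2\in\Z[w][[x]]$ do not depend on $t$. It follows that
$$\Lambda:=AA'L(w,t)+x\chi(w)\chi(t)L(\chi(t),\chi(w))+A\,g(t)$$
equals $Az_1+z_2$, which has degree at most one in $t$.

At $t=u$ we have $A'=0$, $A=u-w$ and $1-xu-1/u=x(w-u)$. So~\eqref{eq:S3}, evaluated at $t=u$, says that $\Lambda=(F-1)/x-Fw$ there. Consequently
\begin{equation}\label{eq:star}
\Lambda+A'\,\tilde g(w)=\frac{F-1}{x}-Fw
\end{equation}
for some $\tilde g\in\Z[w][[x]]$.

Now substitute $w=\tau(a)$ and $t=\tau(b)$, where $\tau(a)=(1+p)(1+a)/(1+pa)$. Then $\chi(\tau(a))=\tau(pa)$, and
$$A=-\frac{(1-p)(a-pb)}{(1+pa)(1+pb)},\qquad x\chi(w)\chi(t)=\frac{p(1+pa)(1+pb)}{(1+p^2a)(1+p^2b)}.$$
The expression for $A'$ is obtained by exchanging $a$ and $b$. Define
$$M=\frac{(1-p)^2L(w,t)}{(1+pa)(1+pb)},\qquad \Gamma_1(b)=(1-p)g(t),\qquad \Gamma_2(a)=(1-p)\tilde g(w),$$
and multiply~\eqref{eq:star} by $(1+pa)(1+pb)$. The left side becomes that of~\eqref{eq:gen}. The right side becomes $r_0+r_1ab$ plus a linear form in $a,b$ over $\Z[[p]]$. The forms $a-pb$ and $b-pa$ generate all such linear forms, so we can absorb it by adding elements of $\Z[[p]]$ to $\Gamma_1$ and $\Gamma_2$. This proves~\eqref{eq:gen}. Convergence follows from Section~\ref{sec:defs}.

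Finally, $(M(b,a),\Gamma_2,\Gamma_1)$ also satisfies~\eqref{eq:gen}, with the same $r_0$ and $r_1$. By Lemma~\ref{lem:unique}, applied to the difference of the two solutions, $M$ is symmetric and $\Gamma_1=\Gamma_2$.
\end{proof}

\subsection{Reduction modulo $2$}

\begin{prop}\label{prop:mod2}
The reduction $\overline F\in\FF_2[[p]]$ is not a root of any nonzero polynomial of degree at most $2$ over $\FF_2(p)$. Consequently, $F$ is not a root of any such polynomial over $\Q(p)$.
\end{prop}

\begin{proof}
Set $b=a$ in~\eqref{eq:E}. The two terms involving $\Gamma$ become equal, so modulo $2$ we get
$$(1+p)^2a^2M(a,a)+\kappa(1+p^4a^4)M(pa,pa)=r_0+r_1a^2.$$
Let $D_n\in\FF_2[[p]]$ be the coefficient of $a^{2n}$ in $M(a,a)$. Extracting coefficients gives
\begin{equation}\label{eq:init}
\kappa D_0=r_0,\qquad (1+p)^2D_0+\kappa p^2D_1=r_1,
\end{equation}
and, for $n\ge2$,
$$D_n=c_nD_{n-1}+D_{n-2},\qquad c_n=\frac{(1+p)^4}{p^{2n+1}}=p^{-2n-1}+p^{-2n+3}.$$
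Note that $c_n$ is a polynomial in $1/p$ of degree $2n+1$. Also $D_0\ne0$, because $r_0=p^2+\cdots$.

Equip $\FF_2((p))$ with the absolute value for which $|p|=1/2$. Let $P_n/Q_n=[0;c_2,\dots,c_n]$ be the convergents of the regular continued fraction $\xi=[0;c_2,c_3,\dots]$, with $P_n,Q_n\in\FF_2[1/p]$. The recurrence gives $D_n=Q_nD_1+P_nD_0$. Since $|D_n|\le1$ and $|Q_n|\to\infty$, we conclude that $D_1/D_0=\xi$. By~\eqref{eq:init} and~\eqref{eq:r},
\begin{equation}\label{eq:cf}
\frac{p^2(p\overline F+1+p)}{\overline F+1+p}=\frac{(1+p)^4}{p}+p^2\xi.
\end{equation}

It is therefore enough to prove the first claim for $\xi$. Suppose that $\xi$ is a root of a nonzero polynomial $f$ of degree at most $2$ over $\FF_2[1/p]$. The convergents are distinct, so $f(P_n/Q_n)\ne0$ for large $n$. Hence, for some constant $C$,
$$|Q_n|^{-2}\le|f(P_n/Q_n)|\le C\,|\xi-P_n/Q_n|=C\,|c_{n+1}|^{-1}|Q_n|^{-2}.$$
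This is impossible, because $|c_n|\to\infty$.

For the second claim, scale a polynomial over $\Q(p)$ so that its coefficients lie in $\Z[p]$ and are not all divisible by $2$, and then reduce it.
\end{proof}

As a check, \eqref{eq:cf} gives $\overline F=1+x+x^7+O(x^9)$, in agreement with Table~\ref{tab:data}.

\subsection{Analytic continuation}

Let $\R$ be the ring of power series in $p$ with integer coefficients and positive radius of convergence, and let $\K$ be its field of fractions. Let $S$ be the Riemann surface of $\sqrt{1-6x+x^2}$ over the disc $|p|<1$. It is a connected double cover, branched over $x=3-2\sqrt2$, and it has two points over $p=0$.

\begin{prop}\label{prop:cont}
The series $F$ extends to a meromorphic function on $S$. Its expansions at both points over $p=0$ belong to $\K$.
\end{prop}

To prove this, we characterize $F$ by a linear problem that makes sense at almost every point of $S$. For a complex number $p$ with $0<|p|<1$, a \emph{local solution} is a tuple $X=(M,\Gamma,r_0,r_1)$ that satisfies~\eqref{eq:E}, where $M$ and $\Gamma$ are holomorphic near the origin, $M$ is symmetric, and $r_0,r_1\in\C$ are arbitrary. Define
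\begin{align*}
Q(a,b)&=\kappa(1+pa)^2(1+pb)^2M(pa,pb),\\
T(a)&=(\partial_bQ)(a,pa)+p\Gamma(pa)-(1-p^2)a\Gamma'(pa).
\end{align*}
Differentiating~\eqref{eq:E} with respect to $b$ and setting $b=pa$ gives
$$\Gamma(a)-(1-p^2)aM(a,pa)=T(a)-r_1a.$$
By symmetry $M(a,pa)=M(pa,a)$, and we can eliminate this term using~\eqref{eq:line}. The result is
\begin{equation}\label{eq:K}
K(a)\Gamma(a)=N(a),
\end{equation}
where
$$K(a)=\nu(a)-(1-p^2)^2a^2,\qquad N(a)=\nu(a)\bigl(T(a)-r_1a\bigr)+(1-p^2)a(pr_0+r_1a^2).$$
What matters is that $N$ and $Q$ involve $M$ and $\Gamma$ only at arguments that have been multiplied by $p$.

The polynomial $K$ is a difference of two squares, and it factors as
$$K(a)=\frac{(a+p)(1+p^2a)K_0(a)}{(1-p)^2},\qquad K_0(a)=p^2a^2-(1-2p-2p^2+p^3)a+p.$$
The discriminant of $K_0$ is $(1-p)^2(1+p)^4(1-6x+x^2)$. We may therefore regard a point of $S$ with $p\neq0$ as a pair $P=(p,\eta)$ with $K_0(\eta)=0$. Near $p=0$ the two roots are $\eta_1=p+\cdots\in\R$ and $\eta_2=1/(p\eta_1)\in p^{-2}\R$. We call the corresponding sheets the \emph{first} and the \emph{second}.

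\begin{lemma}\label{lem:extend}
Let $Z=\{p^{-j}\zeta:K(\zeta)=0,\ j\ge0\}$. For every local solution, $\Gamma$ extends holomorphically to $\C\setminus Z$, and $M$ extends holomorphically to $(\C\setminus Z)^2$. If every zero of $K$ in $|a|<R$ is simple and is also a zero of $N$, then $\Gamma$ and $M$ are holomorphic for $|a|,|b|<R$.
\end{lemma}

\begin{proof}
If $a\notin Z$, then $pa\notin Z$. Suppose that $\Gamma$ and $M$ have been extended to the points outside $Z$ of modulus less than $r$. Then $N$ and $Q$ extend to radius $r/|p|$, and so does $\Gamma=N/K$. Equation~\eqref{eq:E} expresses $(a-pb)(b-pa)M$ as a function that is holomorphic on the larger domain. By the identity theorem this function vanishes on the lines $a=pb$ and $b=pa$, so $M$ extends as well. Iterating proves the first claim. The same induction proves the second, since there the division by $K$ creates no poles in $|a|<R$.
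\end{proof}

Call $P=(p,\eta)$ \emph{generic} if $K$ has simple zeros, and $K(p^j\zeta)\ne0$ for all $\zeta\in\{-p,\eta\}$ and $j\ge1$. This holds on the first sheet when $|p|$ is small. Since $S$ is connected, each of these conditions fails at only finitely many points, and so all but countably many points of $S$ are generic. At a generic point, $N$ is holomorphic near $-p$ and near $\eta$.

\begin{definition}
At a generic point $P$, a local solution is \emph{admissible} if $N(-p)=N(\eta)=0$. Let $L_P\subseteq\C^2$ be the space of pairs $(r_0,r_1)$ that occur in admissible solutions.
\end{definition}

\begin{lemma}\label{lem:first}
On the first sheet, for small $|p|>0$, the space $L_P$ is the line spanned by the pair~\eqref{eq:r}.
\end{lemma}

\begin{proof}
For small $|p|$, the only zeros of $K$ in $|a|<2$ are $-p$ and $\eta_1$. The solution in Proposition~\ref{prop:E} is holomorphic at both, so it is admissible by~\eqref{eq:K}. It has $r_1\ne0$. Conversely, every admissible solution is holomorphic for $|a|,|b|<2$ by Lemma~\ref{lem:extend}. Thus $(1,0)\notin L_P$ by Lemma~\ref{lem:unique}.
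\end{proof}

\begin{lemma}\label{lem:finite}
Every point $P_0\in S$ has a connected neighborhood $U$ with the following property. There are $0$, $1$ or $2$ pairs of meromorphic functions on $U$ whose values form a basis of $L_P$ for all but countably many $P\in U$. If $P_0$ lies over $p=0$, these functions can be chosen in $\K$.
\end{lemma}

\begin{proof}
We show that admissible solutions are described by a linear system in finitely many unknowns.

\smallskip\noindent\emph{Step 1: a fixed point equation.}
If $p\ne0$ at $P_0$, choose $U$ and a constant $\varepsilon>0$ so that, throughout $U$, the modulus $|p|$ stays away from $0$ and $1$ and the zeros of $K$ have modulus greater than $2\varepsilon$. If $p=0$ at $P_0$, take $U$ small and put $\varepsilon=p^2$. In both cases, write $a=\varepsilon\alpha$ and $b=\varepsilon\beta$. Let $\B$ be the Banach space of pairs $(M,\Gamma)$ of power series in $\alpha,\beta$ and in $\alpha$, respectively, normed by the sum of the moduli of the coefficients. By Lemma~\ref{lem:extend}, every local solution has $(M,\Gamma)\in\B$.

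The linear map
$$\alpha^i\beta^j\mapsto\beta^j\,\frac{\alpha^i-(p\beta)^i}{\alpha-p\beta}$$
has norm at most $1/(1-|p|)$, and it divides exactly any multiple of $\alpha-p\beta$. Compose it with the analogous map for $\beta-p\alpha$ and multiply by $\varepsilon^{-2}$. This gives a bounded operator $\quo$ that divides exactly any multiple of $(a-pb)(b-pa)$.

For any $X\in\B\times\C^2$, define $\A X=(M^*,\Gamma^*)$ by
$$\Gamma^*=N/K,\qquad M^*=\quo\bigl(r_0+r_1ab-Q+(a-pb)\Gamma^*(b)+(b-pa)\Gamma^*(a)\bigr).$$
By~\eqref{eq:E} and~\eqref{eq:K}, every local solution satisfies $(M,\Gamma)=\A X$.

\smallskip\noindent\emph{Step 2: finitely many unknowns.}
The series $M$ and $\Gamma$ enter $\A X$ only through $M(pa,pb)$, $\Gamma(pa)$ and their first derivatives. Hence $\A$ sends a monomial of degree $n$ to an element of norm at most $C(n+1)|p|^{n-c}$, where $C$ and the integer $c$ are independent of $n$ and of $P\in U$. Choose $n_0>c$ so that this bound is at most $1/2$ for all $n\ge n_0$.

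Let $v$ be the finite vector consisting of $r_0$, $r_1$ and the coefficients of $M$ and $\Gamma$ of degree less than $n_0$. The part of degree at least $n_0$ of the equation $(M,\Gamma)=\A X$ determines the remaining coefficients from $v$, by a Neumann series. We obtain a linear map $v\mapsto X(v)$, holomorphic in $P$ for $p\ne0$, whose image contains all local solutions. The tuple $X(v)$ is a local solution exactly when $M$ is symmetric and~\eqref{eq:E} holds coefficient by coefficient. These are countably many linear equations in $v$.

\smallskip\noindent\emph{Step 3: admissibility.}
Let $\zeta\in\{-p,\eta\}$ and $\zeta_j=p^j\zeta$. Let $V_j$ be the set consisting of $r_0$, $r_1$, and the derivatives of all orders $\ge0$ of $\Gamma$ at $\zeta_j$ and of $M$ at $(\zeta_j,\zeta_{j+1})$. By definition, $N(\zeta)$ is a linear combination of elements of $V_1$.

For $j\ge1$, each element of $V_j$ is a finite linear combination of elements of $V_{j+1}$, with coefficients in $\Q(p,\eta)$. For $\Gamma$, this follows from~\eqref{eq:K}, since $K(\zeta_j)\ne0$. For $M$, it then follows from~\eqref{eq:E}. Indeed, in the coordinates $a$ and $b-pa$, division by $b-pa$ only shifts Taylor coefficients, while $a-pb$ takes the nonzero value $(1-p^2)\zeta_j$.

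Fix $j$ so large that $|\zeta_j|<|\varepsilon|/2$ on $U$. Then the elements of $V_j$ can be read off from the series $X(v)$. Thus admissibility amounts to two more linear equations in $v$, with coefficients meromorphic in $P$.

\smallskip\noindent\emph{Step 4: integrality.}
Suppose that $p=0$ at $P_0$. Call a $\B$-valued function of $p$ \emph{integral} if it is holomorphic at $p=0$ and its Taylor coefficients in $p$ are polynomials in $\alpha,\beta$ over $\Z$. We have
$$K(p^2\alpha)\in p^2(1-p)^{-2}\bigl(1+p\,\Z[p,\alpha]\bigr),$$
and $p^4\quo$ has its matrix entries in $\Z[p]$. So, if $c$ was taken large enough, $\A$ sends a monomial of degree $n$ to $p^{n-c}$ times an integral function, and it sends the unit vectors for $r_0$ and $r_1$ to $p^{-c}$ times integral functions.

Since $n_0>c$, each term of the Neumann series gains a factor of $p$ over the previous one. Hence, for each unit vector $v$, the part of $p^cX(v)$ in $\B$ is integral. Its coefficients in $\alpha,\beta$ therefore lie in $\R$. So do its derivatives at $(\zeta_j/p^2,\zeta_{j+1}/p^2)$, because these coordinates lie in $p\R$ for large $j$. It follows that all our linear equations have coefficients in $\K$.

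\smallskip
To finish, solve the system over the field generated by its coefficients, and project the solution space to the coordinates $r_0,r_1$. Both operations commute with evaluation at $P$, except at the zeros and poles of countably many nonzero meromorphic functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
Two overlapping neighborhoods from Lemma~\ref{lem:finite} share uncountably many points, so they have the same number of basis vectors. Since $S$ is connected, Lemma~\ref{lem:first} shows that this number is always $1$. For the same reason, the local ratios $r_0/r_1$ agree on overlaps. They define a meromorphic function $\rho$ on $S$, whose expansions at both points over $p=0$ lie in $\K$. Near $p=0$ on the first sheet, Lemma~\ref{lem:first} and~\eqref{eq:r} give
$$F=\frac{(1+p)(1-p^2\rho)}{1-p^3\rho}.$$
This formula provides the required extension.
\end{proof}

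\subsection{The natural boundary}

The next lemma is a known form of the P\'olya--Carlson dichotomy (compare~\cite{Ami,Can}). We include its proof, which uses two classical facts about the Hankel determinants $H_n=\det(f_{i+j+1})_{0\le i,j<n}$ of a series $f=\sum f_kp^k$.

The first is Kronecker's theorem: $f$ is rational if $H_n=0$ for all large $n$. The second is P\'olya's inequality~\cite{Pol}: if $f(1/z)$ extends holomorphically to the complement of a compact set $E\subset\C$, and this complement is connected, then $\limsup|H_n|^{1/n^2}$ is at most the transfinite diameter of $E$.

\begin{lemma}\label{lem:PC}
Suppose that $f\in\K$ extends meromorphically to the disc $|p|<1$. Then either $f\in\Q(p)$, or $f$ cannot be continued meromorphically across any point of the unit circle.
\end{lemma}

\begin{proof}
After multiplying by a power of $p$, we may write $f=\Phi/\Psi$ with $\Phi,\Psi\in\R$ and $d=\Psi(0)\ne0$. The series
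$$\Psi(y)\Psi(z)\sum_{i,j\ge0}f_{i+j+1}y^iz^j=\frac{\Phi(y)\Psi(z)-\Phi(z)\Psi(y)}{y-z}$$
has integer coefficients. Its initial $n\times n$ coefficient matrix is the Hankel matrix multiplied on each side by a triangular matrix with diagonal entries $d$. Hence $d^{2n}H_n\in\Z$.

Suppose that $f$ continues across a point of the circle. Then it is meromorphic on a simply connected domain whose conformal radius at $0$ exceeds $1$. After shrinking this domain slightly, we may assume that it contains only finitely many poles. Remove these poles, and let $E$ be the image of the complement under $p\mapsto1/p$. Finitely many points do not affect the transfinite diameter, so that of $E$ is less than $1$. By P\'olya's inequality, $d^{2n}H_n\to0$. Thus $H_n=0$ for large $n$, and $f$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F^+$ and $F^-$ be the two branches of $F$ on $S$, and put
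$$F_1=\frac{F^++F^-}{2},\qquad F_2=\frac{F^+-F^-}{2\sqrt{1-6x+x^2}}.$$
These functions are unchanged when the sheets are exchanged, so they are meromorphic in the disc $|p|<1$. They belong to $\K$, by Proposition~\ref{prop:cont} and because $\sqrt{1-6x+x^2}\in\R$. If both were in $\Q(p)$, then $F$ would have degree at most $2$ over $\Q(p)$, contradicting Proposition~\ref{prop:mod2}. By Lemma~\ref{lem:PC}, one of them has the unit circle as a natural boundary. The two open semicircles correspond to the two sides of $(1/4,\infty)$.

If $F$ satisfied a linear differential equation with polynomial coefficients, then so would $F^+$ and $F^-$. Both would continue across all but finitely many points of $(1/4,\infty)$, and so would $F_1$ and $F_2$. This is a contradiction.
\end{proof}

\section{An application to involutions}\label{sec:inv}

Let $J(x)$ be the generating function for involutions that avoid $4231$ and $4321$. A continued fraction for $J$ is given in~\cite{BCS}, and the next theorem answers Question~8.17 of that paper. We derive the continued fraction in the form that we need.

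\begin{theorem}\label{thm:inv}
Under the substitution $x=q/(1+q^2)$, the series $J$ is meromorphic for $|q|<1$ and has the unit circle as a natural boundary. In particular, $J$ is not D-finite.
\end{theorem}

\begin{proof}
Draw an involution as a matching with fixed points. It avoids $4321$ if and only if no two arcs nest. In that case its excedances, fixed points and deficiencies form three increasing sequences. It then contains $4231$ if and only if some arc covers two fixed points.

Read the diagram from left to right. Let $f(t)$ count the prefixes in which no open arc covers a fixed point, with $t$ marking the open arcs, so that $f(0)=J$. Arcs close in the order in which they open. After a fixed point, all the arcs open at that moment must close before another fixed point can occur. Therefore
$$f(t)=1+xtf(t)+x\,\frac{f(t)-J}{t}+xf\Bigl(\frac{x}{1-xt}\Bigr).$$
Put $t=(y+q)/(1+qy)$, $h(y)=f(t)$ and $\lambda=(1-q^2)^2/q$. The equation becomes
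$$\lambda y\,h(y)-(y+q)(1+qy)\,h(q^2y)=\frac{(y+q)(1+qy)}{x}-(1+qy)^2J.$$
The coefficients $h_n\in\Z[[q]]$ of $h$ thus satisfy, for $n\ge3$,
$$b_nh_{n-1}=q^{2n+1}h_n+q^{2n-3}h_{n-2},\qquad b_n=\lambda-(1+q^2)q^{2n-2}.$$
Given $h_1$, this system is a $q$-adic contraction, so it has a unique solution in $\Z[[q]]$. It follows that $h_2=\omega h_1$, where
$$\omega=\cfrac{q^3}{b_3-\cfrac{q^{12}}{b_4-\cfrac{q^{16}}{b_5-\cdots}}}.$$
For $0<|q|<1$, the partial numerators tend to $0$ and $b_n\to\lambda\ne0$, locally uniformly. Hence $\omega$ is meromorphic in the disc.

The coefficients of $y^0$ and $y^1$ express $h_0$ and $h_1$ in terms of $J$. The coefficient of $y^2$ then gives a linear equation for $J$ over $\Q(q,\omega)$. In this equation the coefficient of $J$ has a pole of order $6$ at $q=0$, so it is nonzero. Thus $J$ is meromorphic for $|q|<1$.

Taking inverses is an involution on $\Av(4231,4321)$, so $J(x)\equiv F(x)\pmod 2$. Also $q/(1+q^2)\equiv q/(1+q)^2\pmod2$. By Proposition~\ref{prop:mod2}, $J$ is not rational in $q$, and Lemma~\ref{lem:PC} applies.
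\end{proof}

\section{The patterns $1324$ and $3214$}\label{sec:last}

For the remaining class in~\eqref{eq:three}, one catalytic variable suffices, and the equation can be solved directly. Let $G=\sum_{n\ge0}|\S_n(1324,3214)|x^n$ and $s=1+p$, so that $s=1+xs^2$. The polynomial
$$xst^2-(1+xs)t+s$$
has discriminant $(1-4p^2-4p^3)/s^2$. Let $x_0$ be the least positive $x$ at which this discriminant vanishes, which happens at $p\approx0.42$. The polynomial is positive at $t=s$ and at $t=1/(xs)$, and for $0<x\le x_0$ its vertex lies between these points. Its roots therefore satisfy $s<t_1\le t_2<1/(xs)$. For $0<x<x_0$, the three numbers
$$\theta=1-xst_1,\qquad q=\frac{1-xst_2}{1-xst_1},\qquad y_0=\frac{t_1-s}{t_2-s}$$
all lie in $(0,1)$.

\begin{prop}\label{prop:VII}
For small $x>0$,
\begin{equation}\label{eq:G}
\frac1{1-G}=1+s(1-y_0)\sum_{n\ge0}\frac{(qy_0)^n}{\theta-q^n}.
\end{equation}
The continuation of $G$ along $(0,x_0)$ has infinitely many poles, so $G$ is not D-finite.
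\end{prop}

\begin{proof}
We count histories that avoid $\{132,321\}$. A state is either increasing or of the form $(I_i\ominus I_j)\oplus I_f$ with $i,j\ge1$ and $f\ge0$. Appending a new largest entry is always allowed. There are two other kinds of append. One turns $I_i$ into $I_i\ominus I_1$, for $i\geq1$. The other increases $j$ by one, and is allowed when $f=0$.

Let $g(t)$ count histories ending in an increasing state, with $t$ marking its length. Then~\eqref{eq:g} holds with $G$ in place of $F$, where now $e(t)$ counts histories whose last operation takes $i$ from $1$ to $0$.

An \emph{excursion} starts at $f=0$ by appending a largest entry, and ends when $f$ first returns to $0$. Sequences of marks and excursions are complete histories avoiding $21$, so they are counted by the Catalan series $s$. Hence a single mark or excursion has total weight $1-1/s=xs$. Arguing as in Lemma~\ref{lem:system}, we get
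$$e(t)=xt(\psi-1)\,\frac{g(\psi)-G}{\psi},\qquad \psi=1+\frac{xs}{1-xs-xt}=\frac{s(1-xt)}{1-xst}.$$
We have $xt(\psi-1)=(\psi-s)/s$ and $1-xt-1/t=(t-s)(1-xst)/(st)$. So the series $k(t)=G+(t-s)(g(t)-G)/t$ satisfies
$$(1-xst)k(t)-k(\psi)=s(1-G),\qquad k(s)=G.$$

The fixed points of $\psi$ are $t_1$ and $t_2$. In the coordinate $y=(t-t_1)/(t-t_2)$, the map $\psi$ is $y\mapsto qy$, and $1-xst=\theta(1-qy)/(1-y)$. Writing $k=s(1-G)(1-y)v(y)$, we obtain
$$\theta v(y)-v(qy)=\frac1{1-qy}.$$
For small $x>0$ we have $q<\theta<1$, so $v(y)=\sum_{n\ge0}(qy)^n/(\theta-q^n)$. Evaluating at $t=s$, where $y=y_0$, gives~\eqref{eq:G}.

The right side of~\eqref{eq:G} is meromorphic near $(0,x_0)$. The ratio $\log\theta/\log q$ tends to $0$ as $x\to0$ and to $\infty$ as $x\to x_0$. Thus for every $n\ge1$ there is an interval on which this ratio goes from $n$ to $n+1$ while staying strictly between them. On that interval the right side of~\eqref{eq:G} is real and continuous, and it goes from $-\infty$ to $+\infty$. Its zeros are poles of $G$.
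\end{proof}

We can now state the classification.

\begin{corollary}
For a class defined by two patterns of length $4$, the following are equivalent:
\begin{itemize}
\item[(a)] its generating function is D-finite;
\item[(b)] its generating function is algebraic;
\item[(c)] it is not Wilf-equivalent to any of the three classes in~\eqref{eq:three}.
\end{itemize}
\end{corollary}

\begin{proof}
That (c) implies (b) is the outcome of the work completed in~\cite{MP}, and algebraic series are D-finite. The generating functions of the three classes in~\eqref{eq:three} are not D-finite, by~\cite{ZJ}, Theorem~\ref{thm:main} and Proposition~\ref{prop:VII}, respectively.
\end{proof}

A natural boundary does not rule out a nonlinear differential equation, as modular forms show. So the stronger conjecture of~\cite{AHPSV} remains open for the class in Theorem~\ref{thm:main}.

\begin{question}
Does the generating function of $\Av(4231,4321)$ satisfy an algebraic differential equation?
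\end{question}

Proposition~\ref{prop:mod2} depends on the symmetry of~\eqref{eq:E}. We know of no substitute for this symmetry for the matchings and set partitions in class VI of~\cite{BE}.

\begin{question}
Are the generating functions for $\{123,132\}$-avoiding matchings and set partitions D-finite?
\end{question}

\end{document}
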